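\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfTh}{\boldsymbol\Theta}
\newcommand{\al}{\alpha}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\hu}{\widehat u}
\newcommand{\hq}{\widehat q}
\newcommand{\std}{\xrightarrow{d}}
\newcommand{\stp}{\xrightarrow{\P}}
\newcommand{\stw}{\xrightarrow{w}}
\DeclareMathOperator{\Var}{Var}
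\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cond}[1]{\par\medskip\noindent\textbf{#1}:\ }

\begin{document}
\title[Asymptotic normality of $\ell^p$-block estimators]
{On the asymptotic normality of extremal $\ell^p$-block estimators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clusters of extremes of a regularly varying time series can be studied
through the blocks of observations with the largest $\ell^p$-norms. A theorem
of Buritic\'a and Wintenberger states that the resulting estimators are
asymptotically normal, also when the Hill estimator of the tail index is
plugged into the functional and used as the exponent $p$. We give a short
proof, under slightly weaker assumptions, based on Bernstein's inequality and
the central limit theorem for independent variables. It needs no entropy bound,
no chaining and no functional limit theorem. It also corrects the asymptotic
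variance when the Hill estimator and the block estimator use comparable numbers
of order statistics.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\bfX_t)$ be a stationary time series in $(\R^d,|\cdot|)$ that is
regularly varying with tail index $\al>0$. Its large values tend to arrive in
groups, and quantities such as the extremal index describe a typical group. To
estimate them, one cuts a sample $\bfX_{[1,n]}$ into the blocks
\[
\B_t:=\bfX_{(t-1)b_n+[1,b_n]},\qquad t=1,\dots,m_n:=\lfloor n/b_n\rfloor ,
\]
where $b_n\to\infty$ and $m_n\to\infty$. Buritic\'a, Mikosch and Wintenberger
\cite{BMW} showed that a rescaled block with a large $\ell^p$-norm is close in
law to $Y\bfQ^{(p)}$. Here $\P(Y>y)=y^{-\al}$ for $y>1$, and the $p$-cluster
process $\bfQ^{(p)}$ is independent of $Y$ and has unit $\ell^p$-norm. For the
cluster statistic
\[
f^\bfQ(p):=\E[f(Y\bfQ^{(p)})]
\]
they proposed the estimator
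\begin{equation}\label{eq:est}
\widehat{f^\bfQ}(p):=\frac1{k_n}\sum_{t=1}^{m_n}
f\big(\B_t/\|\B\|_{p,(k_n+1)}\big)\,
\ind\big(\|\B_t\|_p>\|\B\|_{p,(k_n+1)}\big),
\end{equation}
in which $\|\B\|_{p,(j)}$ is the $j$-th largest of the norms $\|\B_t\|_p$.

In applications the functional often contains the tail index, $f=f_\al$, and
the preferred exponent is $p=\al$. Both are then estimated with the Hill
estimator $\ha$, based on $k_n'$ order statistics. The main theorem of
Buritic\'a and Wintenberger \cite[Theorem 3.2]{BW} says that \eqref{eq:est} is
asymptotically normal, with or without these substitutions, if
$k_n/k_n'\to\kappa\ge0$. Their proof, the only one we know of, goes through a
uniform central limit theorem for an empirical process indexed by the threshold
and the exponent. It combines a coupling, covariance inequalities, a central
limit theorem for mixing arrays, a Vapnik--Chervonenkis bound, a random entropy
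criterion and Vervaat's lemma.

Our aim is to prove the theorem directly. We rely on two observations.
\begin{enumerate}
\item Adjacent blocks are rarely both extreme, and other pairs of blocks are
almost independent. A telescoping sum then shows that a sum over the blocks has
nearly the characteristic function it would have under independence.
\item The summand $f(\B_t/u)\ind(\|\B_t\|_q>u)$ is monotone in $u$ and in $q$,
and it matters only on a shrinking rectangle of parameters. On this rectangle
one grid and one union bound suffice to replace the random parameters by
deterministic ones.
\end{enumerate}
The second argument covers the Hill estimator, the fixed exponent and the
estimated exponent at once. The estimated exponent requires in addition two
short lemmas on expectations, both due to the convexity of
$1/q\mapsto\log\|\cdot\|_q$.

For $\kappa=0$, the case of all the applications in \cite{BW}, we obtain exactly
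the limit stated there. For $\kappa>0$ asymptotic normality holds as stated, but
the variance needs two corrections: one term changes sign, and estimating the
exponent adds a contribution. Examples show that neither can be avoided. We also
show that the $\ell^q$-balls do not form a Vapnik--Chervonenkis class, so that
the estimated exponent did require another argument.

The general theory of block estimators for $p=\infty$ is developed in
\cite{DR,KS,CiK} by empirical process methods. Our second observation goes back
instead to Bahadur's treatment of sample quantiles \cite{Bah}, and our reduction
of the Hill estimator to sums over deterministic thresholds is in the spirit of
Hsing \cite{Hs}. Factorizing characteristic functions under mixing is classical
\cite{VR}, and we merely do it without gaps between the blocks. Clusters that
straddle two blocks are studied in depth in \cite{ChK}. The Taylor expansion in
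the estimated tail index appears in \cite{DJN,BW}. From \cite{BW} we also keep
the view of the Hill estimator as a block estimator, the use of the
log-convexity of the norms, and the standard separation of odd and even blocks.

Section~\ref{sec:prelim} recalls the background, and Section~\ref{sec:main}
contains the assumptions and the theorem. The examples are in
Section~\ref{sec:ex}. We state the auxiliary results in Appendix~\ref{app:A},
deduce the theorem in Appendix~\ref{app:B}, and prove the auxiliary results in
Appendix~\ref{app:C}.

\subsection{Notation}
For $\bfz\in(\R^d)^\Z$ let $\|\bfz\|_p=(\sum_t|\bfz_t|^p)^{1/p}$ and
$\|\bfz\|_\infty=\sup_t|\bfz_t|$. The space $\tilde\ell^p$ is $\ell^p$ modulo
shifts, with the quotient of the metric $\|\bfz-\bfz'\|_p^{p\wedge1}$. Finite
vectors are completed by zeros. For $\bfz\ne0$, the function
$r\mapsto\log\|\bfz\|_{1/r}$ is non-decreasing and, by H\"older's inequality,
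convex. Limits are taken as $n\to\infty$, and we often drop the index $n$. The
letters $c,C$ denote positive constants that do not depend on $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixing coefficients}\label{sec:mix}
The coefficient $\beta_j$ is the total variation distance between the joint law
of $(\bfX_t)_{t\le0}$ and $(\bfX_t)_{t\ge j}$ and the product of their laws.
Splitting off one block at a time shows that the law of the odd-numbered blocks
is within distance $m\beta_b$ of the law of independent copies of $\B_1$; see
\cite{Eb}. The same is true of the even-numbered blocks.

\subsection{Regular variation}
Following \cite{BS}, we say that $(\bfX_t)$ satisfies $\mathbf{RV}_\al$ if there
is a process $\bfTh$, independent of $Y$ and with $|\bfTh_0|=1$, such that the
finite-dimensional distributions of $(\bfX_t/y)$ given $|\bfX_0|>y$ converge to
those of $Y\bfTh$ as $y\to\infty$. In particular the tail of $|\bfX_1|$ is
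regularly varying with index $-\al$.

\subsection{$\ell^p$-cluster processes}
Suppose that $\|\bfTh\|_\al<\infty$ a.s. Put $\bfQ:=\bfTh/\|\bfTh\|_\al$ and
$c(q):=\E\|\bfQ\|_q^\al$. When $c(q)<\infty$, the law of $\bfQ^{(q)}$ is given
by the change of norms
\begin{equation}\label{eq:change}
\P(\bfQ^{(q)}\in\cdot)
=c(q)^{-1}\E\big[\|\bfQ\|_q^\al\,\ind(\bfQ/\|\bfQ\|_q\in\cdot)\big].
\end{equation}
Let $p\in(0,\infty]$ and $n\P(|\bfX_1|>x_n)\to0$. We say that the series
\emph{admits a $p$-cluster process along $(x_n)$} if $c(p)<\infty$ and, for every
$\eta>0$,
\begin{align}
\P(\|\bfX_{[1,n]}\|_p>\eta x_n)&\sim c(p)\,n\,\P(|\bfX_1|>\eta x_n),
\label{eq:ld}\\
\P\big(\bfX_{[1,n]}/(\eta x_n)\in\cdot\ \big|\ \|\bfX_{[1,n]}\|_p>\eta x_n\big)
&\stw\P(Y\bfQ^{(p)}\in\cdot)\quad\text{in }\tilde\ell^p.\label{eq:cluster}
\end{align}
This is the framework of \cite{BW}, where these limits are provided by
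\cite[Theorem 2.1 and Proposition 3.1]{BMW} under an anti-clustering condition
$\mathbf{AC}$ and a small-values condition $\mathbf{CS}_p$. They are displayed
there for $\eta=1$, but the conditions do not change when $x_n$ is multiplied by
a constant. We assume only the limits. They mean that
$\P(\bfX_{[1,n]}/x_n\in\cdot)/\P(\|\bfX_{[1,n]}\|_p>x_n)$ converges weakly, on
each set $\{\|\bfz\|_p>\eta\}$, to
\begin{equation}\label{eq:nu}
\nu:=\int_0^\infty\P(y\bfQ^{(p)}\in\cdot)\,\frac{\al\,dy}{y^{\al+1}}
=\frac1{c(p)}\int_0^\infty\P(y\bfQ\in\cdot)\,\frac{\al\,dy}{y^{\al+1}} .
\end{equation}

\section{Asymptotics of the block estimators}\label{sec:main}

\subsection{Block estimators}
We write $x:=x_{b_n}$ and $v:=\P(\|\B_1\|_p>x)$, so that $v\to0$. As in
\cite{BW}, the number of blocks used in \eqref{eq:est} is
$k:=\lfloor mv\rfloor$, and $k\to\infty$.

\subsection{Tail-index estimation}
Let $x'$ be a second sequence of levels, with $v':=b\,\P(|\bfX_1|>x')\to0$, and
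let $k':=\lfloor n\P(|\bfX_1|>x')\rfloor$. If $|\bfX|_{(j)}$ is the $j$-th
largest of $|\bfX_1|,\dots,|\bfX_n|$, the Hill estimator is defined by
\[
\frac1{\ha}:=\frac1{k'}\sum_{t=1}^n\log^+\big(|\bfX_t|/|\bfX|_{(k'+1)}\big).
\]
It is associated with the functionals
\[
h(\bfz):=\sum_t\log^+|\bfz_t|,\qquad
e(\bfz):=\sum_t\ind(|\bfz_t|>1),\qquad H:=\al h-e .
\]

\subsection{Assumptions for asymptotic normality}
Fix $\delta>0$ and $\epsilon\in(0,1\wedge\al)$, and put
$U:=[1-\epsilon,1+\epsilon]$ and $A:=[\al-\epsilon,\al+\epsilon]$. Some
conditions involve a set of exponents $J$, with smallest element $p_0$. We take
$J=\{p\}$ for a fixed exponent, and $J=A$ when the exponent $p=\al$ is
estimated. Let $(f_q)_{q\in A}$ be functionals on $\tilde\ell^p\setminus\{0\}$,
and $f:=f_\al$.

\cond{L} The functional $f$ is non-negative and continuous,
$u\mapsto f(\bfz/u)$ is non-increasing, and for $u\in U$,
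\[
\E\big[\big(1+f(\B_1/(ux))\big)^{2+\delta}\,\ind(\|\B_1\|_{p_0}>ux)\big]=O(v).
\]
\cond{B} For $g=f$ and for $g\equiv1$, uniformly in $u\in U$ and $q\in J$,
\[
\frac{\E[g(\B_1/(ux))\,\ind(\|\B_1\|_q>ux)]}{\P(\|\B_1\|_q>x)}
=u^{-\al}g^\bfQ(q)+o(k^{-1/2}).
\]
\cond{S} With primes denoting derivatives in $q$, for all $q\in A$ and
$\bfz\neq0$ there is $\xi\in A$ such that
$f_q(\bfz)=f_\al(\bfz)+(q-\al)f'_\al(\bfz)+\frac12(q-\al)^2f''_\xi(\bfz)$.

\cond{C} The functional $f'_\al$ is continuous, and
$\E[W(\B_1)^{1+\delta}]=O(v)$, where
\[
W(\B):=\sup_{u\in U,\,q\in A}\big(|f'_\al|+|f''_q|\big)(\B/(ux))\,
\ind(\|\B\|_{p_0}>ux).
\]
\cond{H} Uniformly in $u\in U$, we have
$\E[(h+e)(\B_1/(ux'))^{2+\delta}]=O(v')$ and
\[
\frac{\P(|\bfX_1|>ux')}{\P(|\bfX_1|>x')}=u^{-\al}+o(k'^{-1/2}),\quad
\frac{\E\log^+(|\bfX_1|/(ux'))}{\P(|\bfX_1|>x')}
=\frac{u^{-\al}}\al+o(k'^{-1/2}).
\]
\cond{M} $\E\|\bfQ\|_{\al-\epsilon}^{2\al}<\infty$.

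\cond{MX} $m\beta_b\to0$, and $m\beta_\ell/k\to0$ for some integers
$\ell=\ell_n=o(b)$.

\medskip
If $f$ does not contain $\al$, we take $f_q=f$, and \textbf S and \textbf C are
void.

\begin{remark}\label{rem:hyp}
All these conditions are among the assumptions of \cite[Theorem 3.2]{BW}.
Conditions \textbf L and \textbf B collect what is required there of $f$ and of
the functional $1$ that counts the selected blocks; \textbf B is called
$\mathbf B(k_n)$ for $J=\{p\}$ and $\mathbf B_\al(k_n)$ for $J=A$. For $J=A$,
one may also normalize \textbf L by $\P(\|\B_1\|_{\al-\epsilon}>x)$, which has
the order of $v$ when the $(\al-\epsilon)$-cluster process used in \cite{BW}
exists along $(x_n)$. Condition \textbf H is the Lindeberg and bias condition
for $h$ and $e$ at the level $x'$; compare \cite[Remark 3.3]{BW}.

We do not need the summability condition on $(\beta_{tb})_t$ imposed there, nor
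\textbf M for a fixed exponent. Nor do we ask $f$ to vanish near the origin, so
the extremal index functional $\|\bfz\|_\infty^\al/\|\bfz\|_\al^\al$ is allowed
as it stands.
\end{remark}

\subsection{Asymptotic normality of block estimators}

\begin{theorem}\label{thm:main}
Let $(\bfX_t)$ be stationary, satisfy $\mathbf{RV}_\al$, and admit a $p$-cluster
process along $(x_n)$. Assume $\mathbf S$, $\mathbf H$, $\mathbf{MX}$ and
$k/k'\to\kappa\in[0,\infty)$.

\smallskip\noindent{\rm(a)} If $\mathbf L$, $\mathbf B$, $\mathbf C$ hold with
$J=\{p\}$, then
\[
\sqrt k\,\Big(\widehat{f_{\ha}^\bfQ}(p)-f_\al^\bfQ(p)\Big)
\std\mathcal N\big(0,\sigma^2(\kappa)\big).
\]
Here $\sigma^2(0)=\Var(f_\al(Y\bfQ^{(p)}))$ and, for $\kappa>0$,
\begin{equation}\label{eq:var}
\begin{split}
\sigma^2(\kappa)={}&\sigma^2(0)+\kappa\al^2D^2\,\E[H(Y\bfQ)^2]\\
&-2\kappa\al D\,\Cov\big(f_\al(Y\bfQ^{(p)}),H(Y\bfQ^{(p)}/\rho)\big),
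\end{split}
\end{equation}
with $\rho=(\kappa/c(p))^{1/\al}$ and $D=\E[f'_\al(Y\bfQ^{(p)})]$.

\smallskip\noindent{\rm(b)} Let $p=\al$. If $\mathbf M$ holds, and $\mathbf L$,
$\mathbf B$, $\mathbf C$ hold with $J=A$, then the same is true of
$\sqrt k\,\big(\widehat{f_{\ha}^\bfQ}(\ha)-f_\al^\bfQ(\al)\big)$, with
\[
D=\E[f'_\al(Y\bfQ)]+\E\big[\Psi\,\big(f_\al^\bfQ(\al)-f_\al(\bfQ)\big)\big],
\qquad\Psi:=\sum_t|\bfQ_t|^\al\log\frac1{|\bfQ_t|}.
\]
\end{theorem}

\begin{remark}
In \cite[Section C.3]{BW} the last term of \eqref{eq:var} has a plus sign, and
$D$ is the same in (a) and (b). The minus sign comes from
$\ha-\al=-\al\ha\,(1/\ha-1/\al)$ and agrees with \cite[Theorem 2.3]{DJN}. The
new part of $D$ is the derivative of $q\mapsto f_\al^\bfQ(q)$ at $\al$.
\end{remark}

\section{Examples}\label{sec:ex}

This section explains the differences from \cite{BW}. It is not used in the
proof.

\subsection{Independent observations}
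Let $(X_t)$ be iid copies of $Y$, $p=\infty$ and
$f_q=q\log^+\|\cdot\|_\infty$. Take $b=\lfloor\sqrt n\rfloor$ and
$x=b^{9/(5\al)}$, and choose $x'$ so that $v'=v$. Then $\kappa=1$ and
$k^2/m\to0$. The errors in \textbf B are $O(k/m)$, those in \textbf H vanish,
and part (a) applies. For $n=b^2$ we have $k'=k$, and with probability
$1-O(k^2/m)$ the $k+1$ largest observations lie in different blocks. In that
case $\widehat{f_{\ha}^\bfQ}(\infty)=\ha\cdot\ha^{-1}=1$, so the limit variance
is zero. Indeed $\al\log Y$ is standard exponential,
$H(Y\bfQ)=\al\log Y-1$ and $D=1/\al$, so \eqref{eq:var} gives $1+1-2$. The
opposite sign would give $4$.

\subsection{Moving maxima}
Let $X_t=\max(Z_t,Z_{t-1})$, where the $Z_t$ are iid copies of $Y$. Let $p=\al$
and $f=\log^+\|\cdot\|_\infty$, which does not contain $\al$. Take
$\epsilon<\al/2$, $x=b^{2/\al}$ and $x'=\kappa^{1/\al}x$ with $\kappa>0$. For
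$q\in A$ the series admits the $q$-cluster process $2^{-1/q}(1,1)$. The errors
in \textbf B and \textbf H depend only on $b$, and they tend to zero, uniformly
by monotonicity. Hence part (b) applies if $b_n$ is chosen so that
$k\sim2n/b^2$ grows slowly enough. Now $f^\bfQ(q)=2^{-\al/q}/\al$, so
$D=(\log2)/(2\al^2)\neq0$. The last term of \eqref{eq:var} is $O(\sqrt\kappa)$,
by \eqref{eq:H2} below and the Cauchy--Schwarz inequality. Thus
$\sigma^2(\kappa)\to\infty$ as $\kappa\to\infty$, whereas with the true exponent
the variance is $\sigma^2(0)$ for every $\kappa$.

\subsection{The class of $\ell^q$-balls}
Lemma B.4 of \cite{BW} asserts that the sets $\{\bfz:\|\bfz\|_q>u\}$, for $u>0$
and $q$ in an open interval, form a Vapnik--Chervonenkis class. In fact they
shatter sets of any size $N$. Choose distinct exponents $q_S$ in the interval,
indexed by $S\subset\{1,\dots,N\}$. By interpolation and rational approximation
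there are polynomials $\pi_1,\dots,\pi_N$ with integer coefficients such that
$\pi_i(2^{q_S})>0$ exactly when $i\in S$. Choose $\pi_0$ with positive integer
coefficients so that no $\pi_0+\pi_i$ has a negative coefficient. Let $\bfz^i$
be a finite vector in which the number of entries of norm $2^j$ is the $j$-th
coefficient of $\pi_0+\pi_i$. Then $\|\bfz^i\|_q^q=(\pi_0+\pi_i)(2^q)$, so
$\|\bfz^i\|_{q_S}>\pi_0(2^{q_S})^{1/q_S}$ exactly when $i\in S$.

\appendix

\section{Asymptotic normality of block estimators}\label{app:A}

\subsection{Notation}
For a measurable function $g$ of a block, which may depend on $n$, let
\[
T_ng:=\frac1k\sum_{t=1}^mg(\B_t),\qquad P_ng:=\frac mk\,\E[g(\B_1)],\qquad
\G_ng:=\sqrt k\,(T_ng-P_ng).
\]
Since $mv/k=1+O(1/k)$, a bound $\E[g(\B_1)]=O(v)$ means $P_ng=O(1)$. We use two
standard facts. First, if $m\beta_b\to0$, then
\begin{equation}\label{eq:tight}
P_ng^2=O(1)\quad\Longrightarrow\quad\G_ng=O_\P(1).
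\end{equation}
This follows from Section~\ref{sec:mix} and Chebyshev's inequality, applied to
the odd and to the even blocks. Second, let $\psi_n$ vanish on
$\{\|\bfz\|_p\le\eta\}$ for a fixed $\eta>0$. Suppose that, for $\nu$-almost
every $\bfz$, we have $\psi_n(\bfz_n)\to\psi(\bfz)$ whenever $\bfz_n\to\bfz$.
Then, for any $\gamma>0$,
\begin{equation}\label{eq:cmt}
P_n|\psi_n(\cdot/x)|^{1+\gamma}=O(1)\quad\Longrightarrow\quad
P_n\psi_n(\cdot/x)\to\int\psi\,d\nu\in\R .
\end{equation}
This is the extended continuous mapping theorem \cite[Theorem 18.11]{vdV},
applied to \eqref{eq:cluster}, together with uniform integrability.

\subsection{Deterministic thresholds}

\begin{proposition}\label{prop:clt}
Assume $\mathbf{RV}_\al$, \eqref{eq:ld}, \eqref{eq:cluster} and $\mathbf{MX}$.
Let $g=g_n$ vanish on $\{\|\B\|_p\le\eta x\}$ for a fixed $\eta>0$. If
$P_n|g|^{2+\delta}=O(1)$ and $P_ng^2\to\sigma^2$, then
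$\G_ng\std\mathcal N(0,\sigma^2)$.
\end{proposition}

\subsection{Random thresholds}
In the next statement $k\to\infty$ can be any sequence, so that it also applies
to $k'$. Put $w_n:=(\log k)^{-2(1+\delta)/\delta}$ and $U_n:=[1-w_n,1+w_n]$.

\begin{proposition}\label{prop:random}
Assume $m\beta_b\to0$. Let $I_n\ni p$ be closed intervals, possibly reduced to
$\{p\}$. Let $F_{u,q}$ and $N_{u,q}$, for $u>0$ and $q\in I_n$, be non-negative
functions of a block that are non-increasing in $u$ and in $q$. Suppose that
there are functions $c_n$ and $\varphi$ such that, uniformly on $U_n\times I_n$,
\begin{itemize}
\item[(i)] $P_n(F_{u,q}^{2+\delta}+N_{u,q}^{2+\delta})=O(1)$;
\item[(ii)] $P_nN_{u,q}=u^{-\al}c_n(q)+o(k^{-1/2})$ and
$P_nF_{u,q}=\varphi(q)u^{-\al}c_n(q)+o(k^{-1/2})$;
\item[(iii)] $c_n(q)=1+o(w_n)$ and $\varphi(q)=\varphi(p)+O(w_n)$.
\end{itemize}
Let $\hu,\hq$ be random variables such that, with probability tending to one,
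$\hq\in I_n$ and, for all $u>0$,
\begin{equation}\label{eq:order}
T_nN_{u,\hq}\le1\quad\Longleftrightarrow\quad u\ge\hu .
\end{equation}
Then $\P(\hu\in U_n)\to1$ and
\[
\sqrt k\,\big(T_nF_{\hu,\hq}-\varphi(\hq)\big)
=\G_n\big(F_{1,p}-\varphi(p)N_{1,p}\big)+o_\P(1).
\]
\end{proposition}

\subsection{Dependence on the exponent}
The two lemmas below provide (iii) for the estimated exponent. They are stated
under the assumptions of Theorem~\ref{thm:main}(b), and part (a) does not use
them.

\begin{lemma}\label{lem:modulus}
Uniformly in $|q-\al|\le k^{-1/3}$, we have
$(m/k)\,\P(\|\B_1\|_q>x)=1+o(w_n)$.
\end{lemma}

\begin{lemma}\label{lem:derivative}
The function $q\mapsto f_\al^\bfQ(q)$ is differentiable at $\al$, with
derivative $\E[\Psi\,(f_\al^\bfQ(\al)-f_\al(\bfQ))]$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{app:B}

\subsection{The Hill estimator}
Apply Proposition~\ref{prop:random} with $k'$ in place of $k$, writing $\G_n'$
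for the corresponding $\G_n$. Let $I_n$ be a point, and take
\[
F_u=h(\cdot/(ux')),\qquad N_u=e(\cdot/(ux')),\qquad c_n=1,\qquad\varphi=1/\al .
\]
As $mv'=k'+O(1)$, condition \textbf H gives (i) and (ii). Relation
\eqref{eq:order} holds if $\hu x'$ is the $(k'+1)$-th largest of
$|\bfX_1|,\dots,|\bfX_{mb}|$. With probability $1-O(v')$ the last $n-mb<b$
observations have norm at most $(1-\epsilon)x'$. If moreover $\hu\in U_n$, they
do not affect $\ha$. Hence
\[
\sqrt{k'}\,(1/\ha-1/\al)=\al^{-1}\,\G_n'H(\cdot/x')+o_\P(1),
\]
which is $O_\P(1)$ by \eqref{eq:tight}. Since $\G_n'=\sqrt{k/k'}\,\G_n$, it
follows that $\sqrt k\,(\ha-\al)=O_\P(1)$ and
\begin{equation}\label{eq:hill}
\sqrt k\,(\ha-\al)=-\al\kappa\,\G_nH(\cdot/x')+o_\P(1).
\end{equation}
This includes the case $\kappa=0$, where the left side is $O_\P(\sqrt{k/k'})$.

\subsection{The random threshold and exponent}
In case (a) let $\hq=p$ and $I_n=\{p\}$. In case (b) let $\hq=\ha$ and
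$I_n=[\al-k^{-1/3},\al+k^{-1/3}]$. In both cases $\P(\hq\in I_n)\to1$. Apply
Proposition~\ref{prop:random} with $\hu=\|\B\|_{\hq,(k+1)}/x$ and
\begin{align*}
N_{u,q}&=\ind(\|\cdot\|_q>ux),& F_{u,q}&=f_\al(\cdot/(ux))\,N_{u,q},\\
c_n(q)&=P_nN_{1,q},& \varphi(q)&=f_\al^\bfQ(q).
\end{align*}
Condition \textbf L gives (i) and shows that $c_n$ is bounded. Multiplying
\textbf B by $c_n(q)$ gives (ii). Condition (iii) follows from
$c_n(p)=1+O(1/k)$ in case (a), and from Lemmas~\ref{lem:modulus}
and~\ref{lem:derivative} in case (b). We obtain $\P(\hu\in U_n)\to1$ and
\begin{equation}\label{eq:lin}
\sqrt k\,\Big(\widehat{f_\al^\bfQ}(\hq)-\varphi(\hq)\Big)
=\G_n\big(F_{1,p}-\varphi(p)N_{1,p}\big)+o_\P(1).
\end{equation}

\subsection{The tail index in the functional}
Let $K_{u,q}:=f'_\al(\cdot/(ux))N_{u,q}$. By \textbf C, \textbf L and H\"older's
inequality, $P_nW=O(1)$. By \textbf S, with probability tending to one,
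\begin{equation}\label{eq:taylor}
\Big|\widehat{f_{\ha}^\bfQ}(\hq)-\widehat{f_\al^\bfQ}(\hq)
-(\ha-\al)\,T_nK_{\hu,\hq}\Big|\le(\ha-\al)^2\,T_nW=O_\P(1/k).
\end{equation}
We claim that
\begin{equation}\label{eq:lln}
T_nK_{\hu,\hq}\stp\E[f'_\al(Y\bfQ^{(p)})].
\end{equation}
Let $\overline N$ and $\underline N$ be the largest and the smallest of the
$N_{u,q}$ on $U_n\times I_n$. On this rectangle
$|K_{u,q}-K_{1,p}|\le(1+2W)\chi_n$, where
\[
\chi_n:=\overline N-\underline N+\underline N\,
\Big(1\wedge\sup_{u\in U_n}|f'_\al(\cdot/(ux))-f'_\al(\cdot/x)|\Big)\in[0,1].
\]
We have $P_n(\overline N-\underline N)\to0$ by (ii) and (iii). As
$\underline N\le N_{1,p}$ and $f_\al'$ is continuous, \eqref{eq:cmt} then gives
$P_n\chi_n\to0$. By H\"older's inequality $P_n((1+2W)\chi_n)\to0$, so we may
replace $K_{\hu,\hq}$ by $K_{1,p}$ in \eqref{eq:lln}.

Now $P_nK_{1,p}\to\E[f'_\al(Y\bfQ^{(p)})]$ by \eqref{eq:cmt}. To see that
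$(T_n-P_n)K_{1,p}\stp0$, truncate $K_{1,p}$ at a fixed level $M$. The bounded
part contributes $O_\P(k^{-1/2})$ by \eqref{eq:tight}, and the rest contributes
at most $CM^{-\delta}$ in $L^1$. Letting $M\to\infty$ proves \eqref{eq:lln}.

\subsection{Variance calculations}
Combine \eqref{eq:lin}, \eqref{eq:taylor}, \eqref{eq:lln} and, in case (b),
Lemma~\ref{lem:derivative}. Using also \eqref{eq:hill}, we get
\begin{align*}
\sqrt k\,\Big(\widehat{f_{\ha}^\bfQ}(\hq)-\varphi(p)\Big)
&=\G_n\big(F_{1,p}-\varphi(p)N_{1,p}\big)+D\sqrt k\,(\ha-\al)+o_\P(1)\\
&=\G_n\psi_n(\cdot/x)+o_\P(1),
\end{align*}
where $\rho_n:=x'/x$ and
\[
\psi_n(\bfz):=\big(f_\al(\bfz)-\varphi(p)\big)\ind(\|\bfz\|_p>1)
-\al\kappa D\,H(\bfz/\rho_n).
\]
If $\kappa=0$, the last term is absent and we put $\psi:=\psi_n$. If
$\kappa>0$, then \eqref{eq:ld} gives
$\P(|\bfX_1|>x')/\P(|\bfX_1|>x)\to c(p)/\kappa$, so $\rho_n\to\rho$ by regular
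variation. We then define $\psi$ by replacing $\rho_n$ with $\rho$.

In both cases the $\psi_n$ vanish on a fixed neighborhood of the origin, and
$P_n|\psi_n(\cdot/x)|^{2+\delta}=O(1)$ by \textbf L and \textbf H. By
\eqref{eq:nu}, $\nu$-almost every $\bfz$ has entries tending to zero, satisfies
$\|\bfz\|_p\ne1$ and, when $\kappa>0$, has no entry of norm $\rho$. At such a
point $\psi_n(\bfz_n)\to\psi(\bfz)$ whenever $\bfz_n\to\bfz$. By \eqref{eq:cmt}
and Proposition~\ref{prop:clt},
\[
\G_n\psi_n(\cdot/x)\std\mathcal N\Big(0,\int\psi^2\,d\nu\Big).
\]
The restriction of $\nu$ to $\{\|\bfz\|_p>1\}$ is the law of $Y\bfQ^{(p)}$.
Moreover $H(y\bfQ)=0$ for $y\le1$, so for $\kappa>0$ the second formula in
\eqref{eq:nu} yields
\begin{equation}\label{eq:H2}
\int H(\bfz/\rho)^2\,\nu(d\bfz)=\frac{\rho^{-\al}}{c(p)}\,\E[H(Y\bfQ)^2]
=\frac1\kappa\,\E[H(Y\bfQ)^2].
\end{equation}
Expanding the square gives $\int\psi^2\,d\nu=\sigma^2(\kappa)$.\qed

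\section{Proofs of auxiliary results}\label{app:C}

\subsection{Proof of Proposition~\ref{prop:clt}}
Let $E_t:=\{\|\B_t\|_p>\eta x\}$ and $\gamma>0$. Either no entry of $\B_1$
exceeds $\gamma x$ in norm, or one of its last $\ell$ entries does, or one of
the earlier entries does. Therefore
\begin{align*}
\P(E_1\cap E_2)\le{}&\P(E_1,\|\B_1\|_\infty\le\gamma x)
+\ell\,\P(|\bfX_1|>\gamma x)\\
&+b\,\P(|\bfX_1|>\gamma x)\,\P(E_2)+\beta_\ell .
\end{align*}
Both $\P(E_2)$ and $b\,\P(|\bfX_1|>\gamma x)$ are $O(v)$ by \eqref{eq:ld} and
regular variation. Hence the last three terms are $o(v)$ by \textbf{MX}. By the
portmanteau theorem, the upper limit of the first term divided by $v$ is at most
$\nu(\|\bfz\|_p>\eta,\|\bfz\|_\infty\le\gamma)$, which tends to zero with
$\gamma$. Thus $\P(E_1\cap E_2)=o(v)$. For $\xi_t:=g(\B_t)$, H\"older's
inequality gives $\E|\xi_1|=O(v)$ and
\[
\E|\xi_1\xi_2|\le\big(\E|\xi_1|^{2+\delta}\big)^{2/(2+\delta)}\,
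\P(E_1\cap E_2)^{\delta/(2+\delta)}=o(v).
\]

Fix $\lambda\in\R$. Put $\zeta_t:=\exp(i\lambda\xi_t/\sqrt k)$,
$\phi:=\E\zeta_1$ and $\Pi_t:=\zeta_1\cdots\zeta_t$, with $\Pi_0=1$. For
$t\ge1$,
\[
\E\Pi_{t+1}-\phi\,\E\Pi_t=\E[\Pi_{t-1}(\zeta_{t+1}-\phi)]
+\E[\Pi_{t-1}(\zeta_t-1)(\zeta_{t+1}-\phi)].
\]
The first term has modulus at most $2\beta_b$, because a whole block separates
its two factors. In the second we use $|\zeta_t-1|\le|\lambda\xi_t|/\sqrt k$.
As $|\phi|\le1$, summing over $t$ gives
\[
|\E\Pi_m-\phi^m|\le2m\beta_b
+\lambda^2\,\frac mk\,\big(\E|\xi_1\xi_2|+(\E|\xi_1|)^2\big)\to0 .
\]
Centering multiplies $\E\Pi_m$ and $\phi^m$ by the same number of modulus one.
We may therefore assume that the $\xi_t$ are independent. Then $\G_ng$ has
variance $P_ng^2+O(v)\to\sigma^2$, and the absolute moments of order $2+\delta$
of its summands add up to $O(k^{-\delta/2})$. Lyapunov's theorem, or Chebyshev's
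inequality if $\sigma=0$, completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:random}}
We first show that, for $g=F$ and for $g=N$,
\begin{equation}\label{eq:osc}
\sup_{U_n\times I_n}|\G_n(g_{u,q}-g_{1,p})|\stp0 .
\end{equation}
Let $\overline g$ and $\underline g$ be the largest and the smallest of the
$g_{u,q}$, attained at two corners, and let $\Delta:=\overline g-\underline g$.
It is enough to prove \eqref{eq:osc} with $\underline g$ in place of $g_{1,p}$.
By (ii) and (iii), $P_n\Delta=O(w_n)$. Hence, by (i) and H\"older's inequality,
\[
P_n\Delta^2\le(P_n\Delta)^{\delta/(1+\delta)}
(P_n\Delta^{2+\delta})^{1/(1+\delta)}=O\big((\log k)^{-2}\big).
\]

Cut $U_n$ into $O(k)$ intervals of length at most $1/k$. Cut $I_n$ into the
level sets of the monotone function $q\mapsto\lfloor kP_ng_{1,q}\rfloor$, which
are $O(k)$ intervals. This gives $O(k^2)$ cells. Let $g^+$ and $g^-$ be the
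supremum and the infimum of $g_{u,q}$ over a cell. They are monotone limits
along sequences of points of the cell. By (ii),
$P_ng_{u,q}=u^{-\al}P_ng_{1,q}+o(k^{-1/2})$, so $P_n(g^+-g^-)=o(k^{-1/2})$
uniformly over the cells. For $(u,q)$ in the cell we deduce that
\[
\G_n(g^--\underline g)-o(1)\le\G_n(g_{u,q}-\underline g)
\le\G_n(g^+-\underline g)+o(1).
\]
It remains to show that $\max_d|\G_nd|\stp0$, where $d$ ranges over the $O(k^2)$
functions $g^\pm-\underline g$. They all satisfy $0\le d\le\Delta$.

Let $M:=\sqrt k/(\log k)^2$. The large values are negligible, since
\[
\E\max_d\big|\G_n\big(d\,\ind(\Delta>M)\big)\big|
\le2\sqrt k\,P_n\big(\Delta\ind(\Delta>M)\big)
\le\frac{2\sqrt k\,P_n\Delta^{2+\delta}}{M^{1+\delta}}\to0 .
\]
For the other values we use Bernstein's inequality: a sum $S$ of independent
centered variables bounded by $a$ satisfies
\[
\P(|S|>\lambda)\le2\exp\Big(-\frac{\lambda^2}{2\Var S+2a\lambda/3}\Big),
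\qquad\lambda>0 .
\]
Split $\G_n(d\,\ind(\Delta\le M))$ into its odd and even parts. The summands are
bounded by $(\log k)^{-2}$, and their variances add up to at most
$P_n\Delta^2$. By Section~\ref{sec:mix} and a union bound, for each $\lambda>0$,
\[
\P\Big(\max_d\big|\G_n\big(d\,\ind(\Delta\le M)\big)\big|>2\lambda\Big)
\le Ck^2\exp\big(-c(\log k)^2\big)+2m\beta_b\to0 .
\]
This proves \eqref{eq:osc}.

By \eqref{eq:osc} and (ii), uniformly on $U_n\times I_n$,
\begin{align}
T_nN_{u,q}&=u^{-\al}c_n(q)+k^{-1/2}\,\G_nN_{1,p}+o_\P(k^{-1/2}),\label{eq:N}\\
T_nF_{u,q}&=\varphi(q)\,u^{-\al}c_n(q)+k^{-1/2}\,\G_nF_{1,p}+o_\P(k^{-1/2}),
\label{eq:F}
\end{align}
and $\G_nN_{1,p}=O_\P(1)$ by \eqref{eq:tight}. At $u=1\pm w_n/2$, the right side
of \eqref{eq:N} equals $1\mp\al w_n/2+o_\P(w_n)$ by (iii). So \eqref{eq:order}
gives $|\hu-1|\le w_n/2$ with probability tending to one. We may thus apply
\eqref{eq:N} to both sides of $T_nN_{\hu,\hq}\le1<T_nN_{\hu-1/k,\hq}$, and we
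find
\[
\hu^{-\al}c_n(\hq)=1-k^{-1/2}\,\G_nN_{1,p}+o_\P(k^{-1/2}).
\]
Insert this in \eqref{eq:F} at $(\hu,\hq)$, and use
$\varphi(\hq)\stp\varphi(p)$.\qed

\subsection{Proof of Lemma~\ref{lem:modulus}}
Let $c_n(q):=(m/k)\P(\|\B_1\|_q>x)$, which is monotone in $q$ and bounded on $A$
by \textbf L. On $\{\B_1\neq0\}$ the function $R(r):=\log(\|\B_1\|_{1/r}/x)$ is
non-decreasing and convex. With $s_0:=\log(1+\epsilon)$, condition \textbf B
gives
\begin{equation}\label{eq:pareto}
\frac mk\,\P(R(r)>s)=\mathrm e^{-\al s}c_n(1/r)+o(k^{-1/2}),
\end{equation}
uniformly in $1/r\in A$ and $|s|\le s_0$. Fix $r:=1/(\al+k^{-1/3})$, and put
\[
\omega(\tau):=c_n\big(1/(r+\tau)\big)-c_n(1/r),\qquad
0\le\tau\le\tau_0:=\frac1{\al-\epsilon}-\frac1\al .
\]
Let $L\ge2$ and $L\tau\le\tau_0$. By convexity,
$R(r+L\tau)\ge LR(r+\tau)-(L-1)R(r)$. Therefore
\[
\{R(r)\le0<R(r+\tau)\}\subset
\Big\{-\frac{s_0}{L-1}<R(r)\le0\Big\}\cup\{R(r)\le s_0<R(r+L\tau)\}.
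\]
As $R$ is monotone, the probability of each of these three events is a
difference of two probabilities as in \eqref{eq:pareto}. With
$\theta:=\mathrm e^{-\al s_0}<1$ we obtain
\[
\omega(\tau)\le\theta\,\omega(L\tau)+C\,(L^{-1}+k^{-1/2}),
\]
where $C$ does not depend on $L$ or $\tau$. Take
$\tau=1/(\al-k^{-1/3})-r=O(k^{-1/3})$, $j=\lfloor\frac12\sqrt{\log k}\rfloor$
and $L=\mathrm e^j$. Since $L^j\tau\le k^{1/4}\tau\to0$, we can iterate the
inequality $j$ times, and
\[
\omega(\tau)=O(\theta^j+\mathrm e^{-j}+k^{-1/2})=o(w_n).
\]
Finally, $\omega(\tau)$ is the oscillation of $c_n$ on
$[\al-k^{-1/3},\al+k^{-1/3}]$, and $c_n(\al)=1+O(1/k)$.\qed

\subsection{Proof of Lemma~\ref{lem:derivative}}
Let $Z_q:=\|\bfQ\|_q^\al$, so that $Z_\al=1$. Since $Y^{-\al}$ is uniform on
$(0,1)$, formula \eqref{eq:change} gives
\begin{equation}\label{eq:int}
c(q)\,f^\bfQ(q)=\E\int_0^{Z_q}f(s^{-1/\al}\bfQ)\,ds .
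\end{equation}
By \textbf M, $\bfQ\in\ell^{\al-\epsilon}$ a.s., so $q\mapsto Z_q$ has
derivative $-\Psi$ at $\al$. As $f$ is continuous, the integral in
\eqref{eq:int} has derivative $-\Psi f(\bfQ)$ at $\al$.

To dominate the difference quotients, note that $r\mapsto Z_{1/r}$ is positive,
non-decreasing and convex. Hence $|Z_q-1|\le C|q-\al|\,Z_{\al-\epsilon}$ on $A$.
The integrand in \eqref{eq:int} is non-increasing in $s$, so its average between
$1$ and $Z_q$ is at most its average over $(0,1)$, which is
$\E[f(Y\bfQ)\mid\bfQ]$. The difference quotients are therefore bounded by
$C\,Z_{\al-\epsilon}\,\E[f(Y\bfQ)\mid\bfQ]$. This is integrable, because
$\E Z_{\al-\epsilon}^2<\infty$ by \textbf M, and $\E[f(Y\bfQ)^2]<\infty$ by
\textbf L and \eqref{eq:cmt}.

Thus \eqref{eq:int} has derivative $-\E[\Psi f(\bfQ)]$ at $\al$. The case
$f\equiv1$ gives $c'(\al)=-\E\Psi$. Since $c(\al)=1$, the quotient rule
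concludes the proof.\qed

\end{document}
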